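\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\veps}{\varepsilon}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\curl}{curl}

\title{Sharp Error Estimates for Reynolds' Lubrication Approximation\\
on Rough Walls in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reynolds' lubrication equation is derived for slowly varying gaps but is
routinely applied to stepped, textured, and fractal ones. We determine the
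size of the resulting error. For periodic Stokes flow between a sliding plane
and a fixed wall, we show that the error in friction or permeability is bounded
above and below by constant multiples of one explicit quantity, computed from
the wall and from Reynolds' equation alone. In two dimensions this holds with
absolute constants for every wall that is a graph, continuous or not. In three
dimensions it holds for every Lipschitz wall, and upper and lower bounds hold
for all graphs. No constant depends on the curvature, the aspect ratio, or the
minimum gap. On a self-affine wall with Hurst exponent $\alpha$ and aspect ratio
$\veps$, the relative error has exact order $\veps^{2\alpha}$,
$\veps\log(1/\veps)$, or $\veps^{\alpha/(1-\alpha)}$ according as $\alpha$ is
above, at, or below $1/2$. We also treat the pressure, weak inertia, two rough
walls, and corrections of every order in three dimensions.
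\end{abstract}

\noindent{\small\textbf{Key words.} lubrication theory, Stokes equations, rough
boundary, local cubic law, two-sided error estimates

\noindent\textbf{AMS subject classifications.} 76D08, 76D07, 35Q35, 35C20}

\section{Introduction}

Reynolds' equation \cite{reynolds} replaces the viscous flow in a narrow gap by
a scalar equation for the pressure. It is the working model for bearings and
seals and, under the name of the local cubic law, for flow in rock fractures
\cite{zimmerman}. Its derivation assumes that the walls change little over
distances comparable to the gap.

The walls to which it is applied seldom have this property. Bearings have steps
and grooves, optimized shapes develop corners, and fracture surfaces are rough
over many decades of scale. The gap itself may vary by orders of magnitude. One
would like to know for which geometries the equation is accurate, and how
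accurate it is. An upper bound cannot settle this, since it may depend on
features of the wall that do not affect the flow. In this paper we give upper
and lower bounds that match.

\subsection{Previous work}

The first convergence proofs concern gaps $\veps f(x)$, with $f$ fixed and
sufficiently regular and $\veps\to0$. Cimatti \cite{cimatti} treated two
dimensions in 1983, and Bayada and Chambat \cite{bc86} three dimensions in 1986.
In 1990, Nazarov \cite{nazarov} included inertia and higher order terms. This
line of work continues; see \cite{spherical} for spherical bearings. Its
constants depend on $f$ in an unspecified way.

In 2007, Wilkening \cite{wilkening} asked which features of the geometry can
invalidate the approximation. For two-dimensional periodic flow, he bounded the
error at every order in terms of inverse moments of the gap $h$ and the maximum
norms of the products $h^{\ell-1}\partial_x^\ell h$. Bounded curvature is needed
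even at order zero. He proposed three dimensions and inertia as the next
problems, and he noted that his pressure bound contains a negative power of the
minimum gap that his computations did not display. His paper is our starting
point.

Roughness has a separate literature. In 1973, Elrod \cite{elrod} distinguished
roughness that is long compared with the gap from roughness that is not. In
1989, Bayada and Chambat \cite{bc89} identified the limit models for periodic
roughness of a single wavelength. For small amplitudes, perturbation theory
shows that the effective position of a wall is shifted by a quadratic
expression of the type $\sum|k||\hat h_k|^2$; see \cite{kamrin}. Numerical
comparisons with the Stokes equations have been made for fractures
\cite{brown,mourzenko} and for steps and corners \cite{dennis}. Nearly touching
bodies are analyzed in \cite{gvh,hillairet} and, for a sharp tip, in
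\cite{roblet}. We know of no earlier two-sided estimate that is uniform over
geometries.

Several of our tools are borrowed. Reynolds' equation arises from a relaxed
minimization problem, a fact exploited by G\'erard-Varet and Hillairet
\cite{gvh}. The resulting error identity is of Prager--Synge type
\cite{prager}; duality estimates for scalar problems on thin domains appear in
\cite{repin}. Our test field adapts Gagliardo's extension of boundary data
\cite{gagliardo}, and our lower bound uses Maz'ya's device of truncating by
level sets \cite{mazya}.

\subsection{Motivation and summary}

Let the fluid occupy $0<y<h(x)$, where $x$ ranges over the torus $T$ of
dimension $d=1$ or $2$. The flow is driven by the sliding of the lower wall, by
a mean pressure gradient, or by both. We study the squared $L^2$ distance $E(h)$
between the true velocity gradient and the shear predicted by Reynolds. For a
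sliding bearing, $E(h)$ is exactly the error in the frictional power. For
pressure-driven flow, it is the error in the flux times the pressure gradient.

Let $U(x,\cdot)$ be Reynolds' parabolic velocity profile at $x$, and let $q(x)$
be its flux. Fix a slope $M\ge1$, and write $\delta_zf(x)=f(x+z)-f(x)$. The
quantity that governs the error is
\begin{equation}\label{Phi}
\Phi(h)=\iint_{\mc N_h}\left(\frac{|U(x,h(x+z))|^2}{|z|^{d+1}}
+\frac{|\delta_zq(x)|^2}{h(x)^{d+3}}\right)dz\,dx,
\end{equation}
where
\[
\mc N_h=\Big\{(x,z)\in T\times\R^d:\ |z|<\frac{h(x)}{4M},\quad
|\delta_zh(x)|\le M|z|\Big\}.
\]
The first term measures how badly the profile computed at one point violates
the no-slip condition at nearby points. The second vanishes when $d=1$. Steep
parts of the wall enter through the largest $M$-Lipschitz function below $h$,
\begin{equation}\label{envelope}
g(x)=\min_{a\in\R^d}\big(h(a)+M|x-a|\big).
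\end{equation}
Let $R$ denote the minimum energy in Reynolds' model. Our main result,
Theorem~\ref{thm:main}, states that
\begin{equation}\label{law}
E(h)\asymp R(g)-R(h)+\Phi(g)
\end{equation}
for every wall when $d=1$, and for every $M$-Lipschitz wall (so that $g=h$) when
$d=2$. For arbitrary walls with $d=2$, the right-hand side is still an upper
bound and $\Phi(h)$ is a lower bound. Throughout, $A\lesssim B$ means $A\le CB$
with $C$ depending only on $M$, unless we say otherwise, and $A\asymp B$ means
$A\lesssim B\lesssim A$.

For two-dimensional pressure-driven flow, (\ref{law}) reduces to quadratures.
Taking $M=1$, the true flux $Q_S$ and Reynolds' flux $Q_R$ satisfy
\begin{equation}\label{cubic}
1-\frac{Q_S}{Q_R}\asymp
\frac{\int_0^1\big(g^{-3}-h^{-3}+g^{-3}\beta_g^2\big)\,dx}{\int_0^1g^{-3}\,dx},
\qquad
\beta_g(x)^2=\frac1{g(x)}\int_{|z|<g(x)/4}\frac{|\delta_zg(x)|^2}{z^2}\,dz,
\end{equation}
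with absolute constants. This is a necessary and sufficient condition for the
accuracy of the local cubic law along any sequence of such channels.

The estimates have the following consequences.
\begin{enumerate}
\item If the slope is at most $\sigma\le1$, the relative error in friction or
permeability is at most $C\sigma^2$, with $C$ absolute. Curvature plays no
role, and the gap may come arbitrarily close to zero.
\item On self-affine walls, in two or three dimensions, the error has the exact
orders given in the abstract, with a transition at the Brownian exponent $1/2$.
\item For pressure-driven flow with $d=1$ and $h=\veps f$, the classical rate
$O(\veps^2)$ holds if and only if $f\in H^1$.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:rey} describes Reynolds' approximation.
Section~\ref{sec:err} proves the main theorem and extends it to the pressure
and to the Navier--Stokes equations. Section~\ref{sec:rough} derives the
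consequences above and treats two rough walls. Section~\ref{sec:high} shows
that for smooth walls the corrections of every order obey bounds uniform in the
gap, in three dimensions as in two.

\section{Reynolds' approximation}\label{sec:rey}

Let $T=\R^d/\mathbb Z^d$ with $d\in\{1,2\}$, and identify functions on $T$ with
periodic functions on $\R^d$. A \emph{gap} is a lower semicontinuous function
$h:T\to(0,1]$. It has a positive minimum, and
\[
\Omega_h=\{(x,y)\in T\times\R:\ 0<y<h(x)\}
\]
is open. We do not stretch the vertical variable, so the aspect ratio is part
of $h$. Given $V,G\in\R^d$, we seek a periodic velocity $\mb u=(u,w)$, with
horizontal part $u\in\R^d$, and a periodic pressure $p$ such that
\begin{equation}\label{stokes}
-\Delta\mb u+\nabla p=(G,0),\qquad \nabla\cdot\mb u=0\qquad\text{in }\Omega_h.
\end{equation}
We require $\mb u=(V,0)$ on $y=0$ and $\mb u=0$ on the rest of the boundary.

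Reynolds' approximation takes the pressure to be a function $P(x)$ and keeps
only the balance $U_{yy}=\nabla P-G$. With $t=y/h(x)$ and $q=\int_0^hU\,dy$,
this gives
\begin{gather}
U(x,y)=V(1-t)+6\Big(\frac qh-\frac V2\Big)t(1-t),\label{profile}\\
\nabla\cdot q=0,\qquad
\Gamma(h,q):=\frac{12q}{h^3}-\frac{6V}{h^2}=G-\nabla P.\label{reynolds}
\end{gather}
We regard $U(x,\cdot)$ as a polynomial on all of $\R$. The dissipation in the
column above $x$ is
\[
W(h,q)=\int_0^h|U_y|^2\,dy=\frac{|V|^2}h+\frac{12}{h^3}\Big|q-\frac{hV}2\Big|^2
\asymp\frac{|V|^2}{h}+\frac{|q|^2}{h^3}.
\]
Equations (\ref{reynolds}), with $P\in H^1(T)$, characterize the unique
minimizer in
\[
R(h)=\min\Big\{\int_T\big(W(h,q)-2G\cdot q\big)\,dx:\ q\in L^2(T)^d,\
\nabla\cdot q=0\Big\}.
\]
They therefore make sense for every gap. From now on $q$ is this minimizer, and
$D(h)=\int_TW(h,q)\,dx$ is the total dissipation. The shear on the upper wall is
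$\tau=U_y(x,h)=2V/h-6q/h^2$. Direct differentiation gives
$\partial_hW=-|\tau|^2$, so
\begin{equation}\label{mono}
R(g)\ge R(h)\qquad\text{whenever }g\le h.
\end{equation}
We abbreviate the slip that appears in (\ref{Phi}) by
\[
s(x,z)=U(x,h(x+z)).
\]

\section{Error analysis}\label{sec:err}

\subsection{Weak formulation and the error identity}

Let $\mc V(h)$ be the space of divergence-free fields in
$H^1_0(\Omega_h)^{d+1}$. Let $\mc A(h)=(V\zeta(y),0)+\mc V(h)$, where $\zeta$ is
smooth, supported in $[0,\min h)$, and $\zeta(0)=1$. Fields are extended by zero
above the wall, so $\mc A(g)\subset\mc A(h)$ when $g\le h$. The solution $\mb u$
of (\ref{stokes}) is the minimizer over $\mc A(h)$ of
\[
J(\mb v)=\int\big(|\nabla\mb v|^2-2G\cdot v\big),
\]
where $v$ is the horizontal part of $\mb v$. Put $S(h)=J(\mb u)$. With
$\|\cdot\|$ the $L^2$ norm, define
\[
\Sigma_h[\mb v]=\nabla\mb v-1_{\Omega_h}(U_y,0)\otimes\mb e_y,\qquad
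E(h)=\|\Sigma_h[\mb u]\|^2 .
\]
Thus $|\Sigma_h[\mb u]|^2=|u_y-U_y|^2+|\nabla_xu|^2+|\nabla w|^2$ in $\Omega_h$.

\begin{lemma}\label{lem:id}
For every $\mb v\in\mc A(h)$ we have $J(\mb v)-R(h)=\|\Sigma_h[\mb v]\|^2$. Hence
\[
E(h)=S(h)-R(h)=\min_{\mb v\in\mc A(h)}\|\Sigma_h[\mb v]\|^2 .
\]
\end{lemma}

\begin{proof}
Suppose that $e(x,\cdot)\in H^1_0(0,h(x))^d$ for almost every $x$, that
$e_y\in L^2(\Omega_h)$, and that $\int_0^he\,dy$ is divergence-free. Integration
by parts in $y$ gives
\begin{equation}\label{orth}
\int_{\Omega_h}U_y\cdot e_y=\int_{\Omega_h}(G-\nabla P)\cdot e
=\int_{\Omega_h}G\cdot e.
\end{equation}
Apply this to $e=v-U$ and expand $|v_y|^2=|U_y+e_y|^2$.
\end{proof}

\begin{remark}\label{rk:phys}
Let $F_S=-\int_Tu_y(x,0)\,dx$ and $Q_S=\int_{\Omega_h}u$ be the friction force
and the mean flux, and define $F_R$, $Q_R$ in the same way from $U$. The energy
balance gives $S=V\cdot F_S-G\cdot Q_S$ and $R=V\cdot F_R-G\cdot Q_R$. Therefore
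\[
\frac ED=\frac{V\cdot F_S}{V\cdot F_R}-1\quad(G=0),\qquad\qquad
\frac ED=1-\frac{G\cdot Q_S}{G\cdot Q_R}\quad(V=0).
\]
For fixed $h$, $E$ is a nonnegative quadratic form $E_{V,G}$ in the data. Its
mixed term gives the error in the flux caused by sliding. So when $G=0$, we have
$|\xi\cdot(Q_S-Q_R)|^2\le E_{V,0}E_{0,\xi}$ for all $\xi\in\R^d$.
\end{remark}

\subsection{A lower bound for arbitrary walls}

The lower bound is a trace inequality on a boundary that has no regularity. We
first prove it locally. Let $H>0$, let $B\subset\R^d$ be a ball of radius
$H/2M$, and put
\[
Z=B\times(H/8,2H),\qquad X=\{x\in B:\ H/4\le h(x)\le2H\},\qquad
E_Z=\int_Z|\Sigma_h[\mb u]|^2 .
\]
Let $\mc N_Z$ be the set of $(x,z)$ such that $x$ and $x+z$ lie in $X$,
$|\delta_zh(x)|\le M|z|$, and $h(x)-2M|z|\ge H/8$.

\begin{lemma}\label{lem:local}
We have
\[
\iint_{\mc N_Z}\frac{|s(x,z)|^2}{|z|^{d+1}}\,dz\,dx\lesssim E_Z,\qquad\qquad
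\iint_{\mc N_Z}\frac{|\delta_zq(x)|^2}{H^{d+3}}\,dz\,dx\lesssim E_Z .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the profiles over $X$ are close to one parabola.} Let $\bar u(y)$
be the mean of $u(\cdot,y)$ over $B$. Let $e=u-U$, which vanishes at $y=h(x)$.
Poincar\'e's inequalities in $x$ and in $y$ give
\begin{equation}\label{poinc}
\int_Z|u-\bar u|^2+\int_X\int_{H/8}^{h(x)}|e|^2\,dy\,dx\lesssim H^2E_Z .
\end{equation}
Let $\Pi(y)$ be the projection of $\bar u$ onto the polynomials of degree at
most two in $L^2(H/8,H/4)$. Then $U(x,\cdot)-\Pi$ is the projection of
$U(x,\cdot)-\bar u$. All norms on these polynomials are equivalent, so
\begin{equation}\label{n}
n(x):=\max_{0\le y\le2H}\big(|U-\Pi|+H|U_y-\Pi'|\big)\qquad\text{satisfies}\qquad
\int_Xn^2\,dx\lesssim HE_Z .
\end{equation}
Put $q_*=\int_0^{H/8}\Pi\,dy+\int_{H/8}^{2H}\bar u\,dy$. For $x\in X$,
\[
q(x)-q_*=\int_0^{H/8}(U-\Pi)\,dy+\int_{H/8}^{2H}(u-\bar u)\,dy
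-\int_{H/8}^{h(x)}e\,dy .
\]
By (\ref{poinc}) and (\ref{n}), $\int_X|q-q_*|^2\lesssim H^3E_Z$. This proves
the second inequality.

Since $U(x,h(x))=0$, we also have
$|s(x,z)-\delta_z(\Pi\circ h)(x)|\le n(x)M|z|/H$ on $\mc N_Z$. By (\ref{n}), the
first inequality will therefore follow from
\begin{equation}\label{goal}
\iint_{\mc N_Z}\frac{|\delta_z(\Pi\circ h)(x)|^2}{|z|^{d+1}}\,dz\,dx
\lesssim E_Z .
\end{equation}
We may assume that $\Pi$ is not constant.

\emph{Step 2: joining two points of the wall.} For $x\in X$, let
$f(x,y)=|u_y-\Pi'(y)|$ when $H/8<y<h(x)$, and let $f=0$ otherwise. By (\ref{n}),
$\int_X\int f^2\lesssim E_Z$. For $\ell>0$, set
\[
m(x,\ell)=\int_{h(x)-3\ell}^{h(x)}f(x,y)\,dy,\qquad
\lambda(y,\ell)=\ell|\Pi'(y)|+\ell^2|\Pi''|>0 .
\]
Fix $(x,z)\in\mc N_Z$, and write $x'=x+z$, $h=h(x)$, $h'=h(x')$, $\ell=M|z|$,
and $I=(h-2\ell,h-\ell)$. For $y\in I$, integration down from the wall gives
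\begin{equation}\label{down}
|u(x,y)-\Pi(y)+\Pi(h)|\le m(x,\ell),\qquad
|u(x',y)-\Pi(y)+\Pi(h')|\le m(x',\ell).
\end{equation}
For these $y$ we have $\lambda(y,\ell)\asymp\lambda(h,\ell)$, and by Taylor's
formula
\begin{equation}\label{trivial}
|\Pi(h')-\Pi(h)|\lesssim\lambda(y,\ell).
\end{equation}
By equivalence of norms, the maximum of $|\Pi-\Pi(h)|$ over $I$ is comparable
to $\lambda(h,\ell)$, while $|\Pi'|\lesssim\lambda(h,\ell)/\ell$ there. Hence
there are absolute constants $c_0,C_0>0$ and an interval $I'\subset I$, with
$|I'|\gtrsim\ell$, such that
\[
4c_0\lambda(y,\ell)\le|\Pi(y)-\Pi(h)|\le C_0\lambda(y,\ell)\qquad(y\in I').
\]

The horizontal segment from $(x,y)$ to $(x',y)$ may pass close to the wall, or
through it. We use only the part of the segment on which the speed has the size
expected at depth $\ell$. Define
\begin{gather*}
Z_\ell=\{(\xi,y)\in Z:\ c_0\lambda(y,\ell)\le|u(\xi,y)|\le2C_0\lambda(y,\ell)\},\\
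L(y)=|z|\int_0^1\big(|\nabla_xu|\,1_{Z_\ell}\big)(x+tz,y)\,dt .
\end{gather*}
We claim that for almost every $(x,z)$ and almost every $y\in I'$,
\begin{equation}\label{claim}
|\Pi(h')-\Pi(h)|\lesssim m(x,\ell)+m(x',\ell)+L(y).
\end{equation}
Write $\lambda=\lambda(y,\ell)$. If $m(x,\ell)\ge c_0\lambda$ or
$L(y)\ge c_0\lambda$, the claim follows from (\ref{trivial}). Otherwise
(\ref{down}) gives $3c_0\lambda\le|u(x,y)|\le(C_0+c_0)\lambda$. The function $u$
is absolutely continuous along almost every segment. To leave $Z_\ell$, the
segment would have to carry a variation of $u$ of at least $2c_0\lambda$ inside
$Z_\ell$, which is more than $L(y)$. So the segment stays in $Z_\ell$, and
$|u(x',y)-u(x,y)|\le L(y)$. Now (\ref{claim}) follows from (\ref{down}).

\emph{Step 3: summing over scales.} Square (\ref{claim}), average over
$y\in I'$, divide by $|z|^{d+1}$, and integrate over $\mc N_Z$. In the second
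term, use $(x',z)$ as variables. By Hardy's inequality, the first two terms
contribute at most a constant times
\[
\int_X\int_0^\infty\frac{m(x,\ell)^2}{\ell^2}\,d\ell\,dx
\lesssim\int_X\int f^2\lesssim E_Z .
\]
By the Cauchy--Schwarz inequality and the substitution $\xi=x+tz$, the third
contributes at most a constant times
\[
\int_Z|\nabla_xu(\xi,y)|^2\left(\int_{\R^d}1_{Z_{M|z|}}(\xi,y)\,
\frac{dz}{|z|^d}\right)d\xi\,dy .
\]
Since $\lambda(y,\ell)/\ell$ is nondecreasing in $\ell$, any two values of
$\ell$ with $(\xi,y)\in Z_\ell$ differ by a factor of at most $2C_0/c_0$. The
inner integral is therefore bounded, and (\ref{goal}) follows.
\end{proof}

\begin{prop}\label{prop:lower}
For every gap, $\Phi(h)\lesssim E(h)$.
\end{prop}

\begin{proof}
Let $H=2^{-k}$, and let $B$ have center $x_0$. A pair $(x,z)\in\mc N_h$ with
$H/2<h(x)\le H$ belongs to $\mc N_Z$ whenever $|x_0-x|<H/4M$. Multiply the
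inequalities of Lemma~\ref{lem:local} by $H^{-d}$, integrate over $x_0\in T$,
and sum over $k\ge0$. Each height $y$ lies in at most four of the intervals
$(H/8,2H)$.
\end{proof}

\subsection{An upper bound for Lipschitz walls}\label{sec:upper}

Reynolds' own velocity field is not an admissible test field, since the
gradient of its vertical component contains second derivatives of $h$. We
instead average its stream function horizontally, over a distance proportional
to the depth below the wall.

Let $h$ be $M$-Lipschitz and put $\eta=h(x)-y$. This is comparable to the
distance from $(x,y)$ to the solid $\{y\ge h\}$. A suitable multiple of
Whitney's regularized distance \cite[Ch.~VI, Thm.~2]{stein} is a smooth periodic
function $r(x,y)$ on $\{0\le y<h\}$ with
\begin{equation}\label{r}
\eta\lesssim r\le\frac{\eta}{8M},\qquad
|\nabla^jr|\lesssim r^{1-j}\quad(j\le3).
\end{equation}
Fix a smooth, even $\varphi\ge0$ of integral one, supported in the unit ball of
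$\R^d$. Define
\[
\mc Mf(x,y)=\int K(x,y;x')f(x',y)\,dx',\qquad
K=r^{-d}\varphi\Big(\frac{x'-x}r\Big).
\]
For $1\le j\le3$, the derivatives of the kernel in $(x,y)$ satisfy
\begin{equation}\label{K}
|\nabla^jK|\lesssim r^{-d-j},\qquad\int\nabla^jK\,dx'=0.
\end{equation}
We write $r_0$ and $\mc M_0$ for $r$ and $\mc M$ at $y=0$, and $\avg$ for a mean
value.

\begin{prop}\label{prop:upper}
If $h$ is $M$-Lipschitz, there is $\mb b\in\mc A(h)$ with
$\|\Sigma_h[\mb b]\|^2\lesssim\Phi(h)$. Moreover,
$h|\mb b|+h^2|\nabla\mb b|\lesssim\Lambda$, where $\Lambda=\max(h|V|+|q|)$.
\end{prop}

\begin{proof}
By Schauder theory for (\ref{reynolds}), $q$ is continuous, so $\Lambda$ is
finite. Put
\[
o(x)^2=h(x)^{-d}\int_{|z|<h(x)/4M}|\delta_zq(x)|^2\,dz .
\]
The second part of $\Phi(h)$ is $\int_Th^{-3}o^2$. If $|z|<h(x)/8M$, the ball of
radius $h(x)/16M$ about $x$ lies in both of the balls over which $o(x)$ and
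$o(x+z)$ are computed. Comparing with the mean of $q$ on that ball gives
\begin{equation}\label{o}
|\delta_zq(x)|\lesssim o(x)+o(x+z).
\end{equation}

\emph{Step 1: the test field.} There is a smooth divergence-free field
$\tilde q$ on $T$ with
\begin{equation}\label{qt}
|\tilde q-q|+h|\nabla\tilde q|+h^2|\nabla^2\tilde q|\lesssim o .
\end{equation}
For $d=1$, take the constant $q$. For $d=2$, write $q=\nabla^\perp\xi$ on $\R^2$
and take $\tilde q=\nabla^\perp\mc M_0\xi$. Since $\varphi$ is even, $\mc M_0$
reproduces affine functions, so $\tilde q$ is periodic. To check (\ref{qt}) at
$x$, subtract from $\xi$ an affine function with gradient $\nabla\xi(x)$, and use
(\ref{K}) and Poincar\'e's inequality on the ball of radius $r_0(x)$.

Let $\chi=\chi_0(y/r_0(x))$, where $\chi_0$ is smooth, equals $1$ near $0$, and
vanishes on $[1,\infty)$. Define
\[
\phi(x,y)=\int_{h(x)}^yU(x,y')\,dy',\qquad
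\Psi=\mc M\phi+\chi\,(\mc Mq-\tilde q),\qquad
\mb b=(\Psi_y,-\nabla_x\cdot\Psi).
\]
The field $\mb b$ is divergence-free. Near $y=0$ we have
$\Psi=\mc M(\phi+q)-\tilde q$, and $\phi+q=Vy+O(y^2)$. Hence $\mb b=(V,0)$ on
$y=0$. Near the upper wall $\chi=0$, and on the support of $K$ we have
$|\phi|+\eta|\phi_y|\lesssim\Lambda\eta^2/h^2$. Hence
$|\mb b|\lesssim\Lambda\eta/h^2$ there, and $\mb b$ vanishes on the wall.

\emph{Step 2: comparing neighboring profiles.} Let $|z|<r(x,y)$ and
$h'=h(x+z)$, so that $|h'-h|\le\eta/8$. Put
\[
\mu=\int_h^{h'}U(x,y')\,dy',\qquad
A(x,z)=|s(x,z)|+\int_0^1|s(x,tz)|\,dt .
\]
The substitution $y'=h(x+tz)$ shows that $|\mu|\le M|z|A$. The quadratic
$N=U(x+z,\cdot)-U(x,\cdot)$ is determined by
\[
N(0)=0,\qquad N(h')=-s(x,z),\qquad\int_0^{h'}N\,dy'=\delta_zq-\mu .
\]
It follows that $|N'|\lesssim\nu:=A/h+|\delta_zq|/h^2$ on $[0,2h]$. At the height
$y$ we have
\[
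\delta_z\phi_{yy}=N'(y),\qquad\delta_z\phi_y=N(y),\qquad
\delta_z\phi=\int_{h'}^yN\,dy'-\mu .
\]
Between $y$ and $h'$ we have $|N|\lesssim A+r\nu$. Therefore
\begin{equation}\label{diffs}
|\delta_z\phi_{yy}|+r^{-1}|\delta_z\phi_y|+r^{-2}|\delta_z\phi|
\lesssim\frac Ar+\frac{|\delta_zq|}{h^2}.
\end{equation}

\emph{Step 3: the error of the test field.} Differentiate $\mc M\phi$ twice and
use (\ref{K}) to subtract the values at $x'=x$. This bounds
$|\nabla^2\mc M\phi-U_y\otimes\mb e_y\otimes\mb e_y|$ by a constant times the
mean of (\ref{diffs}) over $|z|<r$. On the support of $\chi$ we have
$r\asymp h$. So by (\ref{K}) and (\ref{qt}), the second derivatives of
$\chi(\mc Mq-\tilde q)$ are at most a constant times $o(x)/h^2$. With (\ref{o}),
we obtain
\begin{equation}\label{pointwise}
|\Sigma_h[\mb b](x,y)|^2\lesssim\eta^{-d}\int_{|z|<\eta/8M}
\left(\frac{A(x,z)^2}{\eta^2}+\frac{o(x)^2+o(x+z)^2}{h(x)^4}\right)dz .
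\end{equation}
Integrate over $0<\eta<h(x)$ and $x\in T$. Since $h(x+z)\asymp h(x)$, the terms
containing $o$ give at most a constant times $\int_Th^{-3}o^2$. The other term
gives at most a constant times
\[
\iint_{\mc N_h}\frac{A^2}{|z|^{d+1}}
\le2\Big(1+\int_0^1t\,dt\Big)\iint_{\mc N_h}\frac{|s|^2}{|z|^{d+1}},
\]
where we have used Jensen's inequality and rescaled $tz$ to $z$. This proves the
first assertion. Finally, $A\lesssim\Lambda|z|/h^2$ and $o\lesssim\Lambda$, so
(\ref{pointwise}) gives $|\nabla\mb b|\lesssim\Lambda/h^2$. Integration in $y$
gives the bound on $\mb b$.
\end{proof}

\subsection{Steep walls}

For an arbitrary gap $h$, let $g$ be the envelope (\ref{envelope}). It is
$M$-Lipschitz, and $\min h\le g\le h$. In two dimensions, the pockets between $g$
and $h$ can be filled in at a cost comparable to the error that is already
present.

\begin{prop}\label{prop:env}
If $d=1$, then $S(g)-R(h)\lesssim E(h)$ for every gap $h$.
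\end{prop}

\begin{proof}
By lower semicontinuity, the contact set $\mc C=\{g=h\}$ is closed and contains
every minimizing point in (\ref{envelope}). On a component $(a,a')$ of its
complement, we therefore have
\begin{equation}\label{tent}
g(x)=\min\{h(a)+M(x-a),\ h(a')+M(a'-x)\}.
\end{equation}
Fix such a component. Let $E_a$ be the integral of $|\Sigma_h[\mb u]|^2$ over
$a<x<a'$, and put
\[
\ell(x)=\min(x-a,a'-x),\qquad
\mc P=\{(x,y):\ a<x<a',\ y>g(x)-M\ell(x)\}.
\]
By (\ref{tent}), $g-M\ell\ge\min h$. The stream function
$\psi=-\int_y^\infty u\,dy'$ belongs to $H^2$, with $\mb u=(\psi_y,-\psi_x)$.
Both $\mb u$ and $\psi$ have zero trace on the ray $x=a$, $y>h(a)$. Hardy's
inequalities along horizontal lines give
\begin{equation}\label{hardy}
\int_a^{a'}\!\!\int_{h(a)}^\infty\left(\frac{|\mb u|^2}{(x-a)^2}
+\frac{\psi^2}{(x-a)^4}\right)dy\,dx
\lesssim\int_a^{a'}\!\!\int_0^\infty|\mb u_x|^2\,dy\,dx\le E_a ,
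\end{equation}
and likewise at $a'$.

We first show that the whole velocity gradient is small in $\mc P$. Suppose that
the first term attains the minimum in (\ref{tent}); the other case is symmetric.
The interval $I=(h(a),h(x))$ has length at least $M(x-a)$ and contains the
section of $\mc P\cap\Omega_h$ above $x$. Since $U(x,\cdot)$ is quadratic and
$u-U$ vanishes at $h(x)$,
\[
\int_I|U_y|^2\,dy\lesssim\frac1{|I|^2}\int_I|U|^2\,dy
\lesssim\frac1{(x-a)^2}\int_I|u|^2\,dy+\int_I|u_y-U_y|^2\,dy .
\]
Integrating in $x$ and using (\ref{hardy}), we get
$\int_{\mc P\cap\Omega_h}|U_y|^2\lesssim E_a$. Hence
$\int_{\mc P}|\nabla\mb u|^2\lesssim E_a$.

Next we show that
\begin{equation}\label{pocket}
\int_{\mc P}\big(|\nabla^2\psi|^2+\ell^{-2}|\nabla\psi|^2+\ell^{-4}\psi^2\big)
\lesssim E_a .
\end{equation}
By symmetry, consider only those $x$ with $\ell=x-a$. Above the height $h(a)$,
the last two terms are covered by (\ref{hardy}). If $y_0=g-M\ell$ is less than
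$h(a)$, then $h(a)-y_0\le2M\ell$. For any $H^1$ function $f(y)$, we then have
\[
\int_{y_0}^{h(a)}|f|^2\,dy\lesssim\int_{h(a)}^{h(a)+\ell}|f|^2\,dy
+\ell^2\int_{y_0}^{h(a)+\ell}|f_y|^2\,dy .
\]
Applying this first to $f=\mb u$ and then to $f=\psi$ proves (\ref{pocket}).

Choose a smooth $\chi$ on $(a,a')\times\R$ that equals $1$ for $y\ge g$, vanishes
outside $\mc P$, and satisfies $|\nabla^j\chi|\lesssim\ell^{-j}$ for $j\le2$.
For instance, mollify the indicator of $\{y>g-M\ell/2\}$ with the variable
radius $(x-a)(a'-x)/(8(a'-a))$. By Leibniz's rule, (\ref{pocket}) also holds for
$\chi\psi$. The weights force $\chi\psi$ and its gradient to have zero traces at
$x=a$ and $x=a'$, so the extension of $\chi\psi$ by zero is in $H^2$.

Sum these functions over all components. Their supports do not overlap, so the
sum $\theta$ is in $H^2$, and $\|\nabla^2\theta\|^2\lesssim E(h)$. It vanishes
near $y=0$, and $\psi-\theta=0$ for $y\ge g$. Since $g$ is Lipschitz,
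$\mb v=\mb u-(\theta_y,-\theta_x)$ belongs to $\mc A(g)\subset\mc A(h)$. By
Lemma~\ref{lem:id},
\[
S(g)-R(h)\le J(\mb v)-R(h)=\|\Sigma_h[\mb v]\|^2\lesssim E(h).\qedhere
\]
\end{proof}

We can now state the main result. In it, $\Phi(g)$ is formed from the Reynolds
solution for the gap $g$, with the same $V$ and $G$.

\begin{theorem}\label{thm:main}
Let $M\ge1$. There are constants $c,C>0$, depending only on $M$, such that for
$d\in\{1,2\}$, every gap $h$, and all $V,G\in\R^d$,
\begin{equation}\label{main1}
c\,\Phi(h)\le E(h)\le R(g)-R(h)+C\,\Phi(g).
\end{equation}
If $d=1$, or if $h$ is $M$-Lipschitz, then also
\begin{equation}\label{main2}
E(h)\ge c\,\big(R(g)-R(h)+\Phi(g)\big).
\end{equation}
\end{theorem}

\begin{proof}
The first inequality is Proposition~\ref{prop:lower}. Since
$\mc A(g)\subset\mc A(h)$,
\[
E(h)\le S(g)-R(h)=R(g)-R(h)+E(g).
\]
Propositions~\ref{prop:lower} and~\ref{prop:upper} give $E(g)\asymp\Phi(g)$,
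which proves (\ref{main1}). If $h$ is $M$-Lipschitz, then $g=h$ and
(\ref{main2}) is already known. If $d=1$, it follows from the displayed
identity, Proposition~\ref{prop:env}, and (\ref{mono}).
\end{proof}

\begin{remark}\label{rk:needle}
Some hypothesis is needed for (\ref{main2}) when $d=2$. Lowering a constant gap
at a single point inserts a needle of zero capacity. This changes $g$ but does
not change the flow.
\end{remark}

\subsection{Pressure and inertia}

The natural norm for Reynolds' pressure is weighted by $h^3$, since
$\int_Th^3|\nabla P-G|^2\le12D$. With this weight, the inf-sup constant of the
whole channel is not needed. We use only the following consequence of
Bogovskii's theorem \cite[Lemma~III.3.1]{galdi}. Suppose that a domain $O$ is
star-shaped with respect to a ball, and that $\nabla\pi=\nabla\cdot\Sigma$ in
$O$ with $\Sigma\in L^2$. Then
$\inf_{c\in\R}\|\pi-c\|_{L^2(O)}\le C\|\Sigma\|_{L^2(O)}$, where $C$ depends only
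on the dimension and the ratio of the diameters of $O$ and the ball.

\begin{theorem}\label{thm:press}
Let $g$ be an $M$-Lipschitz gap, and suppose that $\nabla\pi=\nabla\cdot\Sigma$
in $\Omega_g$ with $\Sigma\in L^2$. Then there is a smooth function $\pi_0$ on
$T$ such that
\[
\int_Tg^3|\nabla\pi_0|^2\,dx+\int_{\Omega_g}|\pi-\pi_0|^2\lesssim\|\Sigma\|^2 .
\]
In particular, for every gap $h$ with envelope $g$, this holds for $\pi=p-P$
with $E(h)$ on the right.
\end{theorem}

\begin{proof}
For $x_0\in T$, let $O$ be the part of $\Omega_g$ with $|x-x_0|<g(x_0)/3M$. It
is star-shaped with respect to the ball of radius $g(x_0)/16M$ about
$(x_0,g(x_0)/16)$. So $\|\pi-c\|_{L^2(O)}\lesssim\|\Sigma\|_{L^2(O)}$ for some
constant $c$. Take $r_0$ from section~\ref{sec:upper}, for the gap $g$, and
$\varphi_1\in C_c^\infty(0,1)$ of integral one. Define
\[
\pi_0(x)=r_0(x)^{-d-1}\iint\varphi\Big(\frac{x'-x}{r_0(x)}\Big)
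\varphi_1\Big(\frac y{r_0(x)}\Big)\pi(x',y)\,dx'\,dy .
\]
If $|x-x_0|<g(x_0)/8M$, the kernel is supported in $O$, and so
\[
|\pi_0(x)-c|^2+g^2|\nabla\pi_0(x)|^2\lesssim g^{-d-1}\|\Sigma\|_{L^2(O)}^2 .
\]
Hence
\[
\int_{|x-x_0|<g(x_0)/8M}\Big(g^3|\nabla\pi_0|^2+\int_0^{g}|\pi-\pi_0|^2\,dy\Big)dx
\lesssim\|\Sigma\|_{L^2(O)}^2 .
\]
Multiply by $g(x_0)^{-d}$ and integrate over $x_0$. For the last assertion,
(\ref{stokes}) and $U_{yy}=\nabla P-G$ give
$\nabla(p-P)=\nabla\cdot\Sigma_h[\mb u]$ in $\Omega_h$.
\end{proof}

Now give the fluid a density $\rho\ge0$. A steady Navier--Stokes flow is a field
$\mb v\in\mc A(h)$ such that
\[
\int\nabla\mb v:\nabla\mb e+\rho\int(\mb v\cdot\nabla\mb v)\cdot\mb e
=\int G\cdot e\qquad\text{for all }\mb e\in\mc V(h).
\]
Define the gap Reynolds number by $\mathrm{Re}=\rho\max(g|V|+|q_g|)$, where
$q_g$ is Reynolds' flux for the envelope.

\begin{theorem}\label{thm:ns}
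There is $c_1>0$, depending only on $M$, such that if $\mathrm{Re}\le c_1$, then
every steady Navier--Stokes flow satisfies
\[
E(h)\le\|\Sigma_h[\mb v]\|^2\lesssim R(g)-R(h)+\Phi(g).
\]
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:id}. Let $\mb b\in\mc A(g)$ be the field
of Proposition~\ref{prop:upper} for the gap $g$, and put $\mb e=\mb v-\mb b$. By
(\ref{orth}) and the identity $\int(\mb v\cdot\nabla\mb e)\cdot\mb e=0$,
\[
\|\nabla\mb e\|^2=-\int\Sigma_h[\mb b]:\nabla\mb e
-\rho\int_{\Omega_g}(\mb b\cdot\nabla\mb b+\mb e\cdot\nabla\mb b)\cdot\mb e .
\]
Any $f$ vanishing on $y=0$ satisfies $\|f/g\|_{L^2(\Omega_g)}\le\|f_y\|$. This
applies to $\mb e$ and to the vertical component $w_b$ of $\mb b$. The pointwise
bounds on $\mb b$ then give
\[
\rho\|g\,\mb b\cdot\nabla\mb b\|\lesssim
\mathrm{Re}\,\big(\|\nabla_x\mb b\|+\|w_b/g\|\big)
\lesssim\mathrm{Re}\,\|\Sigma_h[\mb b]\|,\qquad
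\rho\int|\nabla\mb b||\mb e|^2\lesssim\mathrm{Re}\,\|\nabla\mb e\|^2 .
\]
If $c_1$ is small, it follows that $\|\nabla\mb e\|\lesssim\|\Sigma_h[\mb b]\|$.
Finally, Lemma~\ref{lem:id} gives
$\|\Sigma_h[\mb b]\|^2=R(g)-R(h)+\|\Sigma_g[\mb b]\|^2$.
\end{proof}

\section{Roughness and rates of convergence}\label{sec:rough}

\subsection{The local roughness number}

For an $M$-Lipschitz gap, define the dimensionless number
$\beta=\beta_h\ge0$ by
\begin{equation}\label{beta}
\beta(x)^2=\frac1{h(x)}\int_{|z|<h(x)/4M}\frac{|\delta_zh(x)|^2}{|z|^{d+1}}\,dz .
\end{equation}
It satisfies $\beta\lesssim\|\nabla h\|_\infty\lesssim1$. We first show that
$\beta$ controls the variation of the flux. We use the identity
\begin{equation}\label{divcurl}
\|\nabla v\|^2=\|\nabla\cdot v\|^2+\|\curl v\|^2
\end{equation}
for vector fields on $T$, where the curl is omitted if $d=1$.

\begin{lemma}\label{lem:flux}
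If $h$ is $M$-Lipschitz, there is a smooth divergence-free $\hat q$ with
\[
\int_T\big(h^{-3}|\hat q-q|^2+h^{-1}|\nabla\hat q|^2\big)\,dx
\lesssim\int_TW\beta^2\,dx .
\]
\end{lemma}

\begin{proof}
For $d=1$, take $\hat q=q$. For $d=2$, let $\hat q$ be Reynolds' flux for the
smooth gap $\hat h=\mc M_0h$. We have $|\hat h-h|\le h/8$ and, by (\ref{K}),
$|\hat h-h|/h+|\nabla\hat h|\lesssim\beta$. The field
$\Gamma(\hat h,\hat q)-\Gamma(h,q)$ is a gradient, hence orthogonal to
$\hat q-q$. Thus
\[
12\int_T\frac{|\hat q-q|^2}{\hat h^3}
=\int_T\big(\Gamma(h,q)-\Gamma(\hat h,q)\big)\cdot(\hat q-q)
\lesssim\int_TW^{1/2}\beta\,\frac{|\hat q-q|}{h^{3/2}},
\]
which bounds the first term. From $\curl\Gamma(\hat h,\hat q)=0$ we get
$|\curl\hat q|\lesssim(|\hat q|/h+|V|)\beta$. Applying (\ref{divcurl}) to
$\hat h^{-1/2}\hat q$ and using $\beta\lesssim1$ gives
\[
\int_T\frac{|\nabla\hat q|^2}h
\lesssim\int_T\Big(\frac{|\hat q|^2}{h^3}+\frac{|V|^2}h\Big)\beta^2
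\lesssim\int_TW\beta^2+\int_T\frac{|\hat q-q|^2}{h^3}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:beta}
If $h$ is $M$-Lipschitz, then $E(h)\lesssim\int_TW\beta^2\,dx$, and the two sides
are comparable when $V=0$. In particular, if $\|\nabla h\|_\infty\le\sigma\le1$,
then $E(h)\le C\sigma^2D(h)$ with an absolute constant $C$.
\end{theorem}

\begin{proof}
On $[0,2h]$ we have $|U_y|^2\lesssim W/h$, so
$|s|^2\lesssim(W/h)|\delta_zh|^2$. When $V=0$, (\ref{profile}) shows that these
two quantities are comparable. In the second part of $\Phi$, write
\[
\delta_zq(x)=\delta_z(q-\hat q)(x)+\int_0^1z\cdot\nabla\hat q(x+tz)\,dt .
\]
Since $h(x+tz)\asymp h(x)$, this part is bounded by a constant times the
left-hand side in Lemma~\ref{lem:flux}. Now apply Theorem~\ref{thm:main}, taking
$M=1$ for the last assertion.
\end{proof}

\begin{corollary}\label{cor:cubic}
If $d=1$, $V=0$, $G\ne0$, and $M=1$, then {\rm(\ref{cubic})} holds for every gap.
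\end{corollary}

\begin{proof}
Let $I(h)=\int_0^1h^{-3}$. Then $q=G/(12I(h))$ and
$D(h)=-R(h)=G^2/(12I(h))$. Put $\vartheta=I(h)/I(g)\in(0,1]$ and
$\bar\beta^2=I(g)^{-1}\int_0^1g^{-3}\beta_g^2\lesssim1$.
Theorems~\ref{thm:main} and~\ref{thm:beta} give
\[
E(h)/D(h)\asymp1-\vartheta+\vartheta\bar\beta^2\asymp1-\vartheta+\bar\beta^2 .
\]
By Remark~\ref{rk:phys}, this is (\ref{cubic}).
\end{proof}

\subsection{Two rough walls}

Consider a fracture $h_-(x)<y<h_+(x)$ with both walls at rest, and let
$h=h_+-h_-$ take values in $(0,1]$. Reynolds' solution is given by
(\ref{profile}) and (\ref{reynolds}), with $V=0$ and $t=(y-h_-)/h$. The
definition of $E$ and Lemma~\ref{lem:id} are unchanged. Define $\beta_\pm$ by
replacing $\delta_zh$ with $\delta_zh_\pm$ in (\ref{beta}).

\begin{theorem}\label{thm:two}
If $h_+$ and $h_-$ are $M/8$-Lipschitz, then
$E\asymp\int_TW(\beta_+^2+\beta_-^2)\,dx$.
\end{theorem}

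\begin{proof}
For the lower bound, take $H=2^{-k}$ and a ball $B$ of radius $H/2M$. Suppose
that its center $x_0$ is within $H/4M$ of some $x$ with $H/2<h(x)\le H$. Shift
$y$ so that $h_-(x_0)=0$. Then $|h_-|\le H/16$ on $B$, so the box $Z$ lies above
the lower wall. The proof of the first inequality in Lemma~\ref{lem:local} uses
$u$ only in $Z$, and uses about $U$ only that it is a quadratic vanishing on the
upper wall. It therefore applies with $h_+$ in place of $h$.

For each such $x$, all pairs with $|z|<h(x)/4M$ lie in $\mc N_Z$, and
$|U(x,h_+(x+z))|^2\asymp(W/h)|\delta_zh_+|^2$. Also $H/4\le h\le2H$ on $B$, so
each column of fluid is used for at most four values of $H$. Integrating over
$x_0$ and summing as in Proposition~\ref{prop:lower} gives
$\int_TW\beta_+^2\lesssim E$. Reflection in $y$ gives the same for $\beta_-$.

For the upper bound, define $r$ and $\mc M$ inside the fracture as in
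section~\ref{sec:upper}, now with $\eta=\min(y-h_-,h_+-y)$. Put
\[
k_\pm=\mc Mh_\pm,\qquad\theta=\frac{y-k_-}{k_+-k_-},\qquad
\gamma=\frac1r\avg_{|z|<r}\big(|\delta_zh_+|+|\delta_zh_-|\big)\lesssim1 .
\]
Since $|k_\pm-h_\pm|\le\eta/64$, we have $\theta(1-\theta)\asymp r/h$. By
(\ref{K}), $|k_\pm-h_\pm|/r+|\nabla k_\pm|+r|\nabla^2k_\pm|\lesssim\gamma$, and
hence
\[
|\theta-t|+|h\nabla\theta-\mb e_y|+rh|\nabla^2\theta|\lesssim\gamma .
\]
It follows that $\kappa=3\theta^2-2\theta^3$ satisfies
\[
|\nabla\kappa|\lesssim r/h^2,\qquad
|h^2\nabla^2\kappa-(6-12t)\,\mb e_y\otimes\mb e_y|\lesssim\gamma .
\]
Take $\hat q$ from Lemma~\ref{lem:flux}. The field
$\mb b=(\kappa_y\hat q,-\hat q\cdot\nabla_x\kappa)$ is Lipschitz and
divergence-free, and it vanishes on both walls. Since $U_y=(6-12t)q/h^2$,
\[
|\Sigma[\mb b]|\lesssim\frac{|q|\gamma+|\hat q-q|}{h^2}+\frac{|\nabla\hat q|}h .
\]
By the Cauchy--Schwarz inequality and Fubini's theorem,
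$\int\gamma^2dy\lesssim h(\beta_+^2+\beta_-^2)$. Lemma~\ref{lem:flux} and the
inequality $\beta_h\le\beta_++\beta_-$ complete the proof.
\end{proof}

\subsection{The thin limit}

Let $h=\veps f$, where $f$ is a fixed gap. Let $G=G_1/\veps^2$, with
$(V,G_1)\ne(0,0)$ fixed. Then $U(x,y)=U_1(x,y/\veps)$ and $D(h)=D_1/\veps$, where
the subscript $1$ refers to $\veps=1$. In this subsection $M=1$, and constants
may depend on $f$, $V$, $G_1$, and the exponent $\alpha$ below.

For $0<\alpha<1$, call $f\in C^\alpha(T)$ \emph{self-affine with exponent
$\alpha$} if, for some $c>0$, its oscillation on every ball of radius $r\le1$ is
at least $cr^\alpha$. An example is the Weierstrass surface
$\frac12+a\sum_{i=1}^d\sum_{n\ge1}b^{-n\alpha}\sin(2\pi b^nx_i)$, with $b$ a large
integer and $a>0$ small \cite[Ex.~11.3]{falconer}.

\begin{corollary}\label{cor:hurst}
Let $d\in\{1,2\}$ and $f\in C^\alpha(T)$. For small $\veps$,
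\[
\frac{E(\veps f)}{D(\veps f)}\lesssim\omega_\alpha(\veps):=
\begin{cases}
\veps^{2\alpha},&1/2<\alpha<1,\\
\veps\log(1/\veps),&\alpha=1/2,\\
\veps^{\alpha/(1-\alpha)},&0<\alpha<1/2.
\end{cases}
\]
If $f$ is self-affine with exponent $\alpha$, the two sides are comparable.
\end{corollary}

\begin{proof}
Let $\ell=\veps^{1/(1-\alpha)}$, the scale at which slopes of order one appear.
By (\ref{envelope}),
\[
g\asymp\veps,\qquad 0\le h-g\lesssim\ell,\qquad
|\delta_zg|\lesssim\min(|z|,\veps|z|^\alpha).
\]
Using the flux for $h$ as a competitor for $g$ gives
$R(g)-R(h)\lesssim(\ell/\veps)D(h)$. Using the zero flux as a competitor gives
$D(g)\lesssim1/\veps$. Moreover,
\[
\frac\ell\veps+\beta_g^2\lesssim
\frac\ell\veps+\veps\int_\ell^\veps r^{2\alpha-2}\,dr\asymp\omega_\alpha(\veps).
\]
The upper bound now follows from Theorems~\ref{thm:main} and~\ref{thm:beta}.

Suppose that $f$ is self-affine. The wall shear $\tau_1$ is not identically
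zero. Indeed, if it were, then $fV$ would be divergence-free and
$-2V/f^2=G_1-\nabla P_1$. This forces $f$ to be constant if $V\ne0$, and $G_1=0$
if $V=0$. Now $s=\tau_1\delta_zf+\frac12(U_1)_{yy}(\delta_zf)^2$. Hence
$|s|\gtrsim|\delta_zf|$ for all small $z$ and all $x$ in a fixed set of positive
measure.

Given $x$ and $r\le1$, some $|z_0|\le r$ has $|\delta_{z_0}f|\gtrsim r^\alpha$.
By H\"older continuity, $|\delta_zf|\gtrsim r^\alpha$ and $|z|\asymp r$ on a ball
about $z_0$ of radius comparable to $r$. These pairs $(x,z)$ lie in $\mc N_h$ if
$C\ell\le r\le\veps/C$, with $C$ large. Let $r$ run through a geometric sequence
in this range, with a fixed ratio large enough to make the balls disjoint. The
lower bound in (\ref{main1}) gives
\[
E/D\gtrsim\veps\sum_rr^{2\alpha-1}\asymp\omega_\alpha(\veps).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:H1}
Let $d=1$ and $V=0$. Then $E(\veps f)/D(\veps f)=O(\veps^2)$ if and only if $f$
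is absolutely continuous with $f'\in L^2$.
\end{corollary}

\begin{proof}
The functions $f_\veps=g/\veps$ are $1/\veps$-Lipschitz, and they increase to $f$
at every point as $\veps\downarrow0$. By (\ref{cubic}),
\[
\frac ED\asymp\int_0^1(f-f_\veps)\,dx+\veps\int_0^1\int_{|z|<\veps f_\veps(x)/4}
\frac{|\delta_zf_\veps|^2}{z^2}\,dz\,dx .
\]
Suppose that $f$ is absolutely continuous with $f'\in L^2$. On each interval
$(a,a')$ of (\ref{tent}) we have $\int_a^{a'}|f'|\ge(a'-a)/\veps$, and hence
$\int_a^{a'}|f'|^2\ge(a'-a)/\veps^2$. So these intervals have total length at
most $\veps^2\|f'\|^2$, and $\|f_\veps'\|\le\|f'\|$. Both terms are therefore
$O(\veps^2)$.

Conversely, suppose that the second term is $O(\veps^2)$. Let $k_\veps$ be the
mollification of $f_\veps$ with radius $\veps\min f/4$. Then
$\|k_\veps'\|\lesssim1$ and $\|k_\veps-f_\veps\|\lesssim\veps$. As
$k_\veps-f_\veps$ is $2/\veps$-Lipschitz, the latter bound gives
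$\|k_\veps-f_\veps\|_\infty^3\lesssim\veps$. Thus $f$ is the pointwise limit of a
family bounded in $H^1(T)$.
\end{proof}

\section{Higher order corrections}\label{sec:high}

We return to one flat wall and let $h$ be smooth. Put $u^{(0)}=U$, $p^{(0)}=P$,
and $w^{(-1)}=0$. The terms of the lubrication expansion are defined by
$w^{(n)}=-\int_0^y\nabla_x\cdot u^{(n)}\,dy'$ and, for $n\ge1$, by
\begin{equation}\label{rec}
\nabla_xp^{(n)}=u^{(n)}_{yy}+\Delta_xu^{(n-1)},\qquad
p^{(n)}_y=w^{(n-1)}_{yy}+\Delta_xw^{(n-2)} .
\end{equation}
Here $u^{(n)}$ vanishes on both walls and has divergence-free flux. Let
$\mb u_k=\sum_{n=0}^k(u^{(n)},w^{(n)})\in\mc A(h)$, and put
\[
\sigma_k=\max_{1\le\ell\le2k+2}\|h^{\ell-1}\nabla^\ell h\|_\infty^{1/\ell}.
\]
These products were identified in \cite{wilkening} as the relevant ones for
$d=1$. We show that they suffice for $d=2$ as well, where each order requires
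the solution of an elliptic equation.

\begin{theorem}\label{thm:high}
For $d\in\{1,2\}$ and every $k\ge0$,
\[
\|\nabla(\mb u-\mb u_k)\|\le C_k\,\sigma_k^{2k+2}D(h)^{1/2},
\]
where $C_k$ depends only on $k$.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma_k$, and let constants depend only on $k$. For
$0\le n\le2k+2$, write $f\in\mc O_n$ if $f=\sum_ic_i(x)(y/h)^i$ has degree bounded
in terms of $k$, and
\[
[c_i]_j:=\|h^{j-1/2}\nabla^jc_i\|_{L^2(T)}\lesssim\sigma^{n+j}D^{1/2}
\qquad(0\le j\le2k+2-n).
\]
The operators $h\partial_y$ and $h^{-1}\int_0^y$ preserve $\mc O_n$. For a fixed
integer $a$, the operator $f\mapsto h^{1-a}\nabla_x(h^af)$ replaces $c_i$ by
$h\nabla c_i+(a-i)c_i\nabla h$. By Leibniz's rule, it maps $\mc O_n$ to
$\mc O_{n+1}$ when $n\le2k+1$.

We prove by induction that $u^{(n)}\in\mc O_{2n}$ for $n\le k+1$. This implies
$w^{(n)}\in\mc O_{2n+1}$ for $n\le k$. For $n\ge1$, integrating the second
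equation of (\ref{rec}) turns the first into
\[
-u^{(n)}_{yy}+\nabla P^{(n)}=f:=\Delta_xu^{(n-1)}
-\nabla_x\int_0^y\big(w^{(n-1)}_{yy}+\Delta_xw^{(n-2)}\big)\,dy',
\]
where $P^{(n)}=p^{(n)}(\cdot,0)$. By the induction hypothesis,
$h^2f\in\mc O_{2n}$. Let $u_*\in\mc O_{2n}$ solve $-\partial_y^2u_*=f$ and vanish
on both walls. For $n=0$, let $u_*=V(1-t)\in\mc O_0$. If $c$ and $c_*$ denote the
vertical means of $u^{(n)}$ and $u_*$, then
\[
u^{(n)}=u_*+6(c-c_*)t(1-t),\qquad\nabla\cdot(hc)=0,\qquad
\curl\big(h^{-2}(c-c_*)\big)=0 .
\]
For $n\ge1$, the field $h^{-2}(c-c_*)=-\nabla P^{(n)}/12$ is orthogonal to $hc$,
so $[c]_0\le[c_*]_0$. For $n=0$, the definition of $D$ gives
$[c]_0\lesssim D^{1/2}$.

The last two displayed equations say that $\nabla\cdot c=-c\cdot\nabla\log h$
and $\curl c=\curl c_*+2\nabla\log h\wedge(c-c_*)$. Apply (\ref{divcurl}) to
$h^{j+1/2}$ times each derivative of $c$ of order $j$, and use
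$|\nabla^\ell\log h|\lesssim(\sigma/h)^\ell$. For $j\le2k+1$ this gives
\[
[c]_{j+1}\lesssim\sum_{i\le j}\sigma^{j+1-i}[c]_i
+\sum_{i\le j+1}\sigma^{j+1-i}[c_*]_i .
\]
Hence $c\in\mc O_{2n}$, which completes the induction.

Summing (\ref{rec}) and Reynolds' balance, we find
\[
-\Delta\mb u_k+\nabla\sum_{n=0}^{k+1}p^{(n)}-(G,0)
=\big(u^{(k+1)}_{yy},\,-\Delta_xw^{(k)}\big).
\]
Subtract this from (\ref{stokes}) and test with $\mb u-\mb u_k\in\mc V(h)$. The
result is
\[
\|\nabla(\mb u-\mb u_k)\|\le\|u^{(k+1)}_y\|+\|\nabla_xw^{(k)}\| .
\]
Both $hu_y^{(k+1)}$ and $h\nabla_xw^{(k)}$ belong to $\mc O_{2k+2}$, so the
right-hand side is at most a constant times $\sigma^{2k+2}D^{1/2}$.
\end{proof}

\section{Discussion}

Two features of a wall control the error of Reynolds' equation. The first is
its $H^{1/2}$ energy at wavelengths shorter than the local gap, weighted by the
local shear. The second is the fluid held in steep pockets, which Reynolds'
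equation treats as mobile. Corollary~\ref{cor:hurst} shows which scale
dominates. For $\alpha>1/2$ the error comes from wavelengths comparable to the
gap. For $\alpha<1/2$ it comes from the much shorter scale at which the wall
becomes steep, and for $\alpha=1/2$ all intermediate scales contribute equally.
Bounds on curvature and higher derivatives are needed only for the finer
approximations of Theorem~\ref{thm:high}.

The results have limitations. We have not evaluated the constants numerically,
so for smooth two-dimensional walls the bounds of \cite{wilkening} remain the
ones to use when a certified number is wanted. That paper also allows the curved
wall to move tangentially, which we do not. For three-dimensional walls that are
not Lipschitz, the two bounds in (\ref{main1}) match on self-affine surfaces but
not in general; Remark~\ref{rk:needle} suggests that a complete answer there
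involves capacity. Finally, Theorem~\ref{thm:ns} requires the gap Reynolds
number itself to be small, whereas formal arguments require this only of its
product with the slope.

\end{document}
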